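# A third-order improvement of the upper bound for Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Sidon subset of $\{1,\dots,N\}$ has at most $N^{1/2}+\frac{2\sqrt2}{3}N^{1/4}+O(N^{-1/12})$ elements. Equivalently, a $k$-element Sidon set has diameter at least $k^2-\frac{4\sqrt2}{3}k^{3/2}+\frac{16}{9}k-O(k^{5/6})$. This doubles the linear term given by the optimized smoothing method. The bound holds uniformly for $g$-thin Sidon sets. We also construct $g$-thin Sidon sets, with $g$ large, that attain the coefficient $2\sqrt2/3$.

## 1. Introduction

A set of integers is *$g$-thin* if every nonzero integer has at most $g$ representations as a difference of its elements. Sidon sets are the case $g=1$. Let $S_g(N)$ be the largest size of a $g$-thin subset of $\{1,\dots,N\}$, and put $S=S_1$. Throughout,
$$c=\frac{2\sqrt2}{3}=0.942809\ldots$$

### Previous results

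Erdős and Turán [1] and Lindström [2] showed that $S(N)\le N^{1/2}+\kappa N^{1/4}+O(1)$ with $\kappa=1$. The coefficient was then lowered as follows.

| Authors | $\kappa$ |
|---|---|
| Balogh, Füredi and Roy [3] | $0.998$ |
| O'Bryant [4] | $0.99703$ |
| Carter, Hunter and O'Bryant [5] | $0.98183$ |
| Hou and Zhao [6] | $0.9435$ |
| Carter, O'Bryant and Tao [7] | $0.94304$ |

The method of [7] applies uniformly to $g$-thin sets. Each value $\kappa$ admissible in its optimization problem gives
$$S(N)\le N^{1/2}+\kappa N^{1/4}+\kappa^2/2+o(1).$$
Cintioli [8] solved that optimization problem using a renewal measure, and deduced a diameter bound with a positive linear term. No admissible $\kappa$ is smaller than $c$, as also follows from Theorem 3 below. At $\kappa=c$ the bounds of [7], for a Sidon set $A$ with $k$ elements, become
$$\operatorname{diam}A\ge k^2-2ck^{3/2}+\tfrac89k-o(k),\qquad S(N)\le N^{1/2}+cN^{1/4}+\tfrac49+o(1).\tag{1}$$

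We take (1) as the state of the art. We have consulted only part of [8], so (1) is computed from the formulas of [7] rather than quoted. We claim no novelty for the coefficient $c$ or for the use of a renewal measure.

### New results

For a finite set $A\subset\mathbb R$ let
$$R(t)=\#\{(a,a')\in A^2:0<a-a'\le t\}.$$
Call $A$ *sparse* if $R(t)\le t$ for all $t>0$. Sidon sets are sparse. More generally, if $A$ is $g$-thin, then $\{ga:a\in A\}$ is sparse.

**Theorem 1.** *A sparse set with $k$ elements and diameter $D$ satisfies*
$$\sqrt D\ge k-c\sqrt k+\tfrac49-O(k^{-1/6}).$$
*Equivalently, $D\ge k^2-2ck^{3/2}+\frac{16}{9}k-O(k^{5/6})$.*

**Corollary 2.** *With an absolute implied constant, for all $g,N\ge1$,*
$$S_g(N)\le (gN)^{1/2}+c\,(gN)^{1/4}+O\big((gN)^{-1/12}\big).$$
*In particular,*
$$S(N)\le N^{1/2}+\frac{2\sqrt2}{3}N^{1/4}+O(N^{-1/12}).$$

Thus the linear term in (1) is doubled and the additive constant $4/9$ disappears. We do not lower the coefficient of $N^{1/4}$ below $c$. The next theorem shows that no bound uniform in $g$ can do so.

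**Theorem 3.** *If $N\to\infty$ and $N^{0.98}\le g=o(N)$, then*
$$S_g(N)=(gN)^{1/2}+(c+o(1))(gN)^{1/4}.$$

The idea behind Theorem 1 is that near-equality in (1) forces about $\sqrt{k/2}$ points to cluster at each end of the set. The two clusters share one supply of small differences, so their mean distance from the ends is at least about $4k/9$. We measure the cost of this displacement by comparing the optimal smoothing kernel with two exponential kernels on a shorter scale.

We write $\tilde f(x)=f(-x)$ and $x_+=\max(x,0)$.

## 2. The renewal measure

Let $u$ be the uniform probability measure on $[0,1]$, and put
$$\eta=\tfrac12\sum_{j\ge0}u^{*j},\qquad h(x)=2(1-x)\mathbf 1_{[0,1]}(x).$$
The measure $\eta$ is locally finite because $u^{*j}([0,x])\le x^j/j!$. From $\eta=\frac12\delta_0+u*\eta$ we get
$$\eta=\tfrac12\delta_0+n(x)\,dx,\qquad n(x)=\eta([x-1,x]).\tag{2}$$
In particular $n(x)=0$ for $x<0$, and $n(x)=e^x/2$ on $[0,1]$.

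**Lemma 4.**

(a) $\eta*h=\mathbf 1_{[0,\infty)}$.

(b) $|n(x)-1|\le2^{-x}$ for all real $x$.

(c) $\frac12+\int_0^\infty(n-1)=\frac13$.

*Proof.* Part (a) follows from $h=2(\delta_0-u)*\mathbf 1_{[0,\infty)}$.

For (b), let $\omega=n-1$ and $x>1$. By (2) and (a),
$$\omega(x)=\int_0^1\omega(x-y)\,dy,\qquad \int_0^1(1-y)\omega(x-y)\,dy=0.$$
Hence $\omega(x)=\int_0^1y\,\omega(x-y)\,dy$, so $|\omega(x)|\le\frac12\sup_{[x-1,x]}|\omega|$. Since $|\omega|\le\frac12$ on $[0,1]$, induction gives $|\omega|\le2^{-j-1}$ on $(j,j+1]$. The case $x<0$ is trivial.

For (c), convolve the finite signed measure $\eta-\mathbf 1_{[0,\infty)}dx$ with $h$ and integrate. By (a), its mass equals $\int xh(x)\,dx=\frac13$. ∎

Given $D\ge\Lambda>0$, define
$$z(x)=\min(x,D-x),\qquad v(x)=n(z(x)/\Lambda),\qquad \lambda=\tfrac\Lambda2(\delta_0+\delta_D)+v(x)\,dx.$$
The measure $\lambda$ is supported on $[0,D]$. Let $w(x)=\Lambda^{-1}(h*\tilde h)(x/\Lambda)$. This even kernel has integral $1$ and vanishes for $|x|\ge\Lambda$. Explicitly,
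$$w(x)=\frac1\Lambda\Big(\frac43-\frac{2|x|}\Lambda+\frac{2|x|^3}{3\Lambda^3}\Big)\qquad(|x|\le\Lambda).$$

Put $\eta_1=\frac\Lambda2\delta_0+n(x/\Lambda)\,dx$, and let $\eta_2$ be its reflection in $D/2$. By Lemma 4(a), $\eta_1*w=1$ on $[0,\infty)$ and $\eta_2*w=1$ on $(-\infty,D]$. By Lemma 4(b), $\lambda$ differs from $\eta_1+\eta_2-dx$ by a measure of total variation $O(\Lambda2^{-D/(2\Lambda)})$. Together with Lemma 4(c), this gives
$$\lambda*w=1+O(2^{-D/(2\Lambda)})\ \text{ on }[0,D],\qquad \lambda(\mathbb R)=D+\tfrac23\Lambda+O(\Lambda2^{-D/(2\Lambda)}).\tag{3}$$

## 3. Proof of Theorem 1

Let $A\subset[0,D]$ be sparse, with $k$ elements and diameter $D$, and let $k$ be large. Put
$$B=\sqrt D-k+c\sqrt k.$$
We must show that $B\ge\frac49-O(k^{-1/6})$, so we may assume $B\le1$. Sparseness gives $D\ge\binom k2$, and hence $D\asymp k^2$. Set
$$\rho=D^{-1/2},\qquad \Lambda=\sqrt{2kD}\asymp k^{3/2},\qquad \mu=\sum_{a\in A}\delta_a,\qquad \nu=\rho\lambda.$$
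Each atom of $\nu$ has mass $m=\rho\Lambda/2=\sqrt{k/2}$.

### Step 1. An energy identity

For an even kernel $\varphi$ write
$$\langle\alpha,\beta\rangle_\varphi=\iint\varphi(x-y)\,d\alpha(x)\,d\beta(y),\qquad \|\alpha\|_\varphi^2=\langle\alpha,\alpha\rangle_\varphi.$$
We use only $w$ and positive multiples of $e^{-|x|/s}$. These kernels are positive definite and nonincreasing on $[0,\infty)$. Therefore both terms of
$$J(\varphi):=\|\mu-\nu\|_\varphi^2+2\int_0^\infty(-\varphi'(t))\,(t-R(t))\,dt\tag{4}$$
are nonnegative. Since $\|\mu\|_\varphi^2=k\varphi(0)+2\int_0^\infty(-\varphi')R$, we have
$$J(\varphi)=k\varphi(0)+\int_{\mathbb R}\varphi-2\langle\mu,\nu\rangle_\varphi+\|\nu\|_\varphi^2.\tag{5}$$

Take $\varphi=w$ and use (3):
$$J(w)=\frac{4k}{3\Lambda}+1-2\rho k+\rho^2\Big(D+\frac23\Lambda\Big)+O(k^{-10})=2\rho B+O(k^{-10}).\tag{6}$$
Thus $B\ge-o(1)$, which recovers (1). In particular,
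$$|B|\le1,\qquad \sqrt D=k+O(\sqrt k),\qquad \|\mu-\nu\|_w^2\ll 1/k.$$

By Cauchy–Schwarz, $|(\mu-\nu)*w(x)|\le\|\mu-\nu\|_w\,w(0)^{1/2}\ll k^{-5/4}$. Hence $\mu*w\ll1/k$ on $[0,D]$. As $w\gg1/\Lambda$ on $[-\Lambda/2,\Lambda/2]$, every interval of length $\Lambda$ contains $O(\sqrt k)$ points of $A$. Every such interval also has $\nu$-measure $O(\sqrt k)$. Consequently
$$\int2^{-z(x)/\Lambda}\,d(\mu+\nu)(x)\ll\sqrt k.\tag{7}$$

### Step 2. Comparison with exponential kernels

Put
$$\ell=k^{7/6},\qquad \psi_s(x)=\frac{2s}{\Lambda^2}e^{-|x|/s},\qquad T(s)=\frac D2J(\psi_s).$$
We claim that
$$0\le T(\ell)\le T(2\ell),\qquad T(\ell)\le Bk+O(\sqrt k).\tag{8}$$

Write $\hat\varphi(\xi)=\int\varphi(x)e^{-i\xi x}dx$ and $y=\Lambda|\xi|$. Then
$$\hat\psi_s(\xi)=\frac4{y^2+(\Lambda/s)^2},\qquad \hat w(\xi)=\frac{4\big((y-\sin y)^2+(1-\cos y)^2\big)}{y^4}.$$
For $t>0$,
$$-\psi_s'(t)=\frac2{\Lambda^2}e^{-t/s},\qquad -w'(t)=\frac2{\Lambda^2}\Big(1-\frac{t^2}{\Lambda^2}\Big)_+.$$
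Both $\hat\psi_s$ and $-\psi_s'$ increase with $s$. Since $\|\alpha\|_\varphi^2=\frac1{2\pi}\int\hat\varphi\,|\hat\alpha|^2$, the first part of (8) follows from (4).

Let $Y=\Lambda/\ell\asymp k^{1/3}$, so that $Y\ge3$. If $y\le2$, then $1-\cos y\ge y^2/3$, and so $\hat w\ge\frac49\ge\hat\psi_\ell$. If $y\ge2$, then
$$\hat w\ge\frac{4(y-1)^2}{y^4}\ge\frac4{(y+2)^2}\ge\frac{4}{(y^2+Y^2)(1+4Y^{-2})},$$
where the last step is Cauchy–Schwarz. Thus $\hat\psi_\ell\le(1+4Y^{-2})\hat w$ everywhere.

For $0<t\le\Lambda/2$ we have $e^{-t/\ell}\le e^{-3t/\Lambda}\le1-t^2/\Lambda^2$, so $-\psi_\ell'(t)\le-w'(t)$. The range $t>\Lambda/2$ contributes $O(k^{-10})$ to the integral in $J(\psi_\ell)$, because $t-R(t)\le t$. Hence
$$J(\psi_\ell)\le(1+4Y^{-2})J(w)+O(k^{-10}).$$
With (6), this proves the second part of (8).

### Step 3. The clusters at the ends

Let $s\in\{\ell,2\ell\}$, $\varphi(x)=e^{-|x|/s}$, and
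$$G(s)=\sum_{a\in A}e^{-z(a)/s}.$$
By Lemma 4(b), $|v(x)-1|\le2^{-z(x)/\Lambda}$ for all real $x$. Also $z$ is $1$-Lipschitz and $s=o(\Lambda)$. It follows that, for $x\in[0,D]$,
$$\varphi*\nu(x)=me^{-z(x)/s}+2\rho s+O\big(\rho s\,2^{-z(x)/\Lambda}\big).$$
The error term absorbs the contribution of the more distant atom.

Integrate this against $\mu$ and against $\nu$. We use (7), the fact that $\rho k$ and $\rho\,\nu(\mathbb R)$ are both $1+O(k^{-1/2})$, and the estimate $\int e^{-z/s}d\nu=2m+O(\rho s)$. The result is
$$\langle\mu,\nu\rangle_\varphi=mG(s)+2s+O(s/\sqrt k),\qquad \|\nu\|_\varphi^2=k+2s+O(s/\sqrt k).$$
By (5), $J(\varphi)=2k-\sqrt{2k}\,G(s)+O(s/\sqrt k)$. Since $\psi_s=\frac s{kD}\varphi$ and $s^2k^{-3/2}\ll k^{5/6}$, we obtain
$$T(s)=s\Big(1-\frac{G(s)}{\sqrt{2k}}\Big)+O(k^{5/6}).\tag{9}$$

Put $\pi_a=e^{-z(a)/\ell}\in(0,1]$ and $G=G(\ell)=\sum_a\pi_a$. By (8) and (9),
$$G=\sqrt{2k}\,\big(1+O(k^{-1/6})\big).\tag{10}$$
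Next, $ze^{-z/\ell}\le2\ell\,(e^{-z/(2\ell)}-e^{-z/\ell})$. So (9) and (8) give
$$\frac1{\sqrt{2k}}\sum_a\pi_az(a)\le2T(\ell)-T(2\ell)+O(k^{5/6})\le Bk+O(k^{5/6}).\tag{11}$$

### Step 4. The clusters must spread out

Let $A_1=A\cap[0,D/2]$, $A_2=A\setminus A_1$ and $\tau=k^{3/4}$. Define nonnegative functions on $[0,\infty)$ by
$$f_i=\frac1\tau\sum_{a\in A_i}\pi_a\mathbf 1_{[z(a),\,z(a)+\tau]},\qquad f=f_1+f_2.$$
The map $z$ preserves distances on each $A_i$. Hence sparseness gives
$$\|f_1\|_2^2+\|f_2\|_2^2\le\frac G\tau+\frac2{\tau^2}\sum_{a>a'}\big(\tau-(a-a')\big)_+=\frac G\tau+\frac2{\tau^2}\int_0^\tau R(t)\,dt\le1+O(k^{-1/4}).$$
Therefore $\|f\|_2^2\le2+O(k^{-1/4})$.

We have $\int f=G$. Let $\bar x=G^{-1}\int xf(x)\,dx$. By (10) and (11),
$$\bar x=\frac1G\sum_a\pi_az(a)+\frac\tau2\le Bk+O(k^{5/6}).$$
On the other hand, Cauchy–Schwarz gives
$$2\bar xG\le\int_0^\infty(3\bar x-x)_+f(x)\,dx\le3\bar x^{3/2}\|f\|_2.$$
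Thus
$$\bar x\ge\frac{4G^2}{9\|f\|_2^2}\ge\frac49k-O(k^{5/6}).$$
Comparing the two bounds for $\bar x$ gives $B\ge\frac49-O(k^{-1/6})$. Squaring gives the second form of the theorem, since $c^2+\frac89=\frac{16}9$. ∎

**Proof of Corollary 2.** Let $X=gN$ and $k=S_g(N)$. We may assume that $X$ is large and $k\ge\sqrt X$. Theorem 1, applied to the dilated set, gives
$$X^{1/2}\ge k-c\sqrt k+\tfrac{c^2}2-O(k^{-1/6}).$$
Hence $X^{1/4}\ge\sqrt k-\frac c2-O(k^{-1/2})$. Adding, $X^{1/2}+cX^{1/4}\ge k-O(k^{-1/6})$, and $k^{-1/6}\le X^{-1/12}$. ∎

## 4. Proof of Theorem 3

The upper bound is Corollary 2. For the lower bound we sample a set with density modelled on $\lambda$. We then cancel the fluctuations in its small differences using a reserved interval.

### The autocorrelation of the renewal measure

**Lemma 5.** *For every $t>0$,*
$$b(t):=\tfrac12n(t)+\int_0^\infty\big(n(x)n(x+t)-1\big)\,dx-\tfrac t2\le0.$$

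*Proof.* Restrict $\eta\otimes\eta$ to $\{(x,y):x\le X\}$, and let $\beta_X$ be its image under $(x,y)\mapsto y-x$. Then $\beta_X=\frac14\delta_0+C_X(t)\,dt$. As $X\to\infty$,
$$C_X(t)=X+b(|t|)+t/2+o(1),$$
uniformly for bounded nonzero $t$ of either sign. For $t>0$, (2) gives
$$C_X(t)=\int_{[0,X]}n(x+t)\,d\eta(x)=\beta_X([t-1,t]).$$
Letting $X\to\infty$, we find
$$b(t)=\int_{t-1}^tb(|s|)\,ds-\tfrac14\mathbf 1_{t>1}.\tag{12}$$

On $(0,1)$ this reads $b(t)=\int_0^tb+\int_0^{1-t}b$. Hence $b(t)=b(1-t)$, and $b'(t)=b(t)-b(1-t)=0$. So $b$ equals a constant $b_0$ on $(0,1]$.

For $t>1$, (12) is a renewal equation. Its unique locally bounded solution is $b(t)=b_0-\frac12\eta([0,t-1])$. By Lemma 4(c), this gives $b(t)+t/2\to b_0+\frac13$ as $t\to\infty$, while the definition of $b$ gives $b(t)+t/2\to\frac13$. Thus $b_0=0$. ∎

### Step 1. The density profile

Fix $0<\varepsilon<1/10$. Implied constants may now depend on $\varepsilon$. Put
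$$K=\sqrt{gN},\qquad p_0=\sqrt{g/N},\qquad \Lambda=(1-\varepsilon)\frac{\sqrt{2K}}{p_0},\qquad H=\lfloor N^{0.55}\rfloor,$$
$$j=\lfloor\varepsilon p_0\Lambda\rfloor,\qquad W=\lceil j/p_0\rceil,\qquad p=j/W,\qquad D=N-W.$$
Then $N^{-0.01}\le p_0=o(1)$, $W\sim\varepsilon\Lambda$, and $N^{1/2}\ll\Lambda\ll N^{0.505}$. Also $p_0(1-1/W)\le p\le p_0$. It follows that
$$p^2N\le g,\qquad pN=K-o(\sqrt K),\qquad p^2W\gg N^{0.485},\qquad p^2H\gg N^{0.53}.\tag{13}$$

Take $\lambda$ from Section 2, but replace $v(x)$ by $1$ where $z(x)>H$. By Lemma 4(b), this change is smaller than every power of $N$. Define
$$q(x)=\frac pW\lambda([x-W,x)).$$
On the integers, $q$ is supported in $[1,N]$ and equals $p$ on $[2H,N-2H]$. Moreover $0\le q\ll p$, so $q\le1$ for large $N$. By (3) and (13),
$$\sum_xq(x)=p\lambda(\mathbb R)=K+\big(\tfrac23-\varepsilon\big)(1-\varepsilon)\sqrt{2K}+o(\sqrt K).\tag{14}$$

For a function $f$ on $\mathbb Z$ write $r_f(d)=\sum_xf(x)f(x+d)$. Let $F(t)=(W-|t|)_+/W^2$.

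On $[-2H,2H]$, the measure $\lambda*\tilde\lambda$ consists of an atom of mass $\Lambda^2/2$ at $0$ and an even density. For $0<t\le2H$, that density is
$$\Lambda v(t)+2\int_0^{(D-t)/2}v(x)v(x+t)\,dx=D+2\Lambda\, b(t/\Lambda)+o(1)\le D+o(1),$$
by Lemma 5. As a function on $\mathbb R$, $q$ has total variation $O(p)$. So $r_q(d)$ differs by $O(p^2)$ from $\int q(x)q(x+d)\,dx=p^2(\lambda*\tilde\lambda*F)(d)$. Since $p^2\Lambda^2/2\le(1-\varepsilon)^2K$, we get
$$r_q(d)\le g-p^2W+(1-\varepsilon)^2KF(d)+O(1)\qquad(1\le d\le H).\tag{15}$$

The function $q-p\mathbf 1_{[1,N]}$ has $\ell^1$ norm $O(p\Lambda)$. Therefore
$$r_q(d)=p^2(N-d)+O(p^2\Lambda)\le g-\tfrac12p^2H\qquad(H<d\le N).\tag{16}$$

### Step 2. Sampling

Partition $\mathbb Z$ into windows $V_i=(iW,(i+1)W]$. Call a window *regular* if it lies in $[3H,N-3H]$. Reserve a union $I$ of consecutive regular windows with $|I|\sim N^{0.9}$. Make the following choices independently.

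- In each regular window outside $I$, choose a uniformly random $j$-element subset.
- In the nonregular windows, choose each $x$ with probability $q(x)$. This takes $O(H)$ coin flips.

Let $A_0$ be the chosen set and put $f=\mathbf 1_{A_0}+p\mathbf 1_I$. Then $\mathbb Ef=q$. Write $\bar r(d)=\mathbb E\,r_f(d)$.

Distinct positions in the same regular window outside $I$ have covariance $-p(1-p)/(W-1)$, and there are $(1-o(1))N/W$ such windows. Hence $\bar r(d)=r_q(d)-(1+o(1))KF(d)$, uniformly for $d\ge1$. By (15) and (16),
$$\bar r(d)\le g-p^2W+O(1)\quad(1\le d\le H),\qquad \bar r(d)\le g-\tfrac12p^2H\quad(H<d\le N).\tag{17}$$

Put $E(d)=r_f(d)-\bar r(d)$, $\xi=f-q$ and $e(x)=e^{2\pi ix}$. We claim that, with probability $1-o(1)$,
$$\Big|\sum_x\xi(x)\Big|\le N^{0.3},\qquad \max_{d\ge1}|E(d)|\le N^{0.51},\qquad \sup_\theta\Big|\sum_{d=1}^HE(d)e(d\theta)\Big|\le N^{0.85}.\tag{18}$$

*First bound.* The function $\xi$ sums to zero on each regular window. Apply Hoeffding's inequality to the $O(H)$ coin flips.

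*Second bound.* Reveal the coin flips and the sampled elements one at a time, in at most $N$ steps. Two outcomes of one step can be coupled so that the final sets differ in at most two positions. The martingale differences for $r_f(d)$ are therefore at most $4$, and Azuma's inequality applies.

*Third bound.* Write
$$E(d)=\sum_x\xi(x)\big(q(x+d)+q(x-d)\big)+\big(r_\xi(d)-\mathbb E\,r_\xi(d)\big).$$
If $x$ is in a regular window and $d\le H$, then $q(x\pm d)=p$. So only the coin flips contribute to the first sum. With probability $1-o(1)$ it is $O(\sqrt H\log N)$ for every $d\le H$. Its total contribution is then $O(N^{0.825}\log N)$.

For the remaining part, let $\Xi_i(\alpha)=\sum_{x\in V_i}\xi(x)e(x\alpha)$ and $\mathcal D(\alpha)=\sum_{d=1}^He(d\alpha)$. Then
$$\sum_{d=1}^Hr_\xi(d)e(d\theta)=\sum_{0\le s\le H/W+1}\ \sum_iQ_{i,s},\qquad Q_{i,s}=\int_0^1\overline{\Xi_i(\alpha)}\,\Xi_{i+s}(\alpha)\,\mathcal D(\theta-\alpha)\,d\alpha.$$
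Hoeffding's inequality, which also holds for sampling without replacement, gives $\|\Xi_i(\alpha)\|_{L^{200}}\ll\sqrt W$ for each $\alpha$. Here norms are taken over the probability space. Since $\int_0^1|\mathcal D|\ll\log N$, we get $\|Q_{i,s}\|_{L^{100}}\ll W\log N$.

For fixed $s\ge1$, the parity of $\lfloor i/s\rfloor$ splits the $Q_{i,s}$ into two families of independent variables. For $s=0$ they are already independent. The Marcinkiewicz–Zygmund inequality now gives
$$\Big\|\sum_{s,i}(Q_{i,s}-\mathbb EQ_{i,s})\Big\|_{L^{100}}\ll\frac HW\sqrt{\frac NW}\,W\log N\ll N^{0.8}\log N.$$
By Markov's inequality, with probability $1-o(1)$ this centred sum has modulus at most $N^{0.84}$ at all $\theta\in N^{-2}\mathbb Z$. Its derivative in $\theta$ is $O(H^2N)=O(N^{2.1})$, so it is $O(N^{0.84})$ for all $\theta$. This proves (18).

Fix an outcome $A_0$ satisfying (18).

### Step 3. Cancelling the errors

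Define $\gamma(0)=1$, $\gamma(d)=0$ for $|d|>H$, and
$$\gamma(d)=-\sin\frac{\pi E(|d|)}{2p^2|I|}\qquad(1\le|d|\le H).$$
Since $p^2|I|\gg N^{0.88}$, the argument of the sine is $O(N^{-0.37})$. By (18),
$$\sum_d\gamma(d)e(d\theta)=1+O(N^{-0.03})+O(HN^{-1.11})\in[\tfrac12,\tfrac32].$$
Hence there is a centred Gaussian vector $(Z_x)_{x\in I}$ with covariance $\gamma(x-y)$. We may write it as an independent sum $Z'+Z''$, where $Z'$ has independent coordinates of variance $\frac12$ and the covariance matrix of $Z''$ has norm at most $1$.

Form $A_1\subset I$ by keeping each $x$ with $Z_x>0$ independently with probability $2p$. Then $\mathbb P(x\in A_1)=p$. Sheppard's formula states that
$$\mathbb P(Z_x>0,\,Z_y>0)=\tfrac14+\tfrac1{2\pi}\arcsin\gamma(x-y).$$
So, for $d\ge1$ and $x,x+d\in I$,
$$\mathbb P(x,x+d\in A_1)=p^2-\frac{E(d)}{|I|}\mathbf 1_{d\le H}.$$

Let $A=A_0\cup A_1$, and write $r_A$ for $r_{\mathbf 1_A}$. Taking expectations over $A_1$ only,
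$$\mathbb E\,r_A(d)=\begin{cases}\bar r(d)+dE(d)/|I|=\bar r(d)+O(N^{0.16}),&1\le d\le H,\\[2pt] \bar r(d)+E(d)=\bar r(d)+O(N^{0.51}),&d>H.\end{cases}\tag{19}$$

Conditionally on $Z''$, the events $x\in A_1$ are independent, and each probability is a $1$-Lipschitz function of $Z_x''$. Changing one indicator changes $r_A(d)$ by at most $2$. McDiarmid's inequality therefore puts $r_A(d)$ within $O(\sqrt{|I|}\log N)$ of its conditional mean.

That conditional mean is a $2\sqrt{|I|}$-Lipschitz function of $Z''$. Gaussian concentration puts it within $O(\sqrt{|I|}\log N)$ of $\mathbb E\,r_A(d)$. Each of these estimates fails with probability $o(1/N)$, and the same argument applies to $|A|$.

So for some outcome, $|A|$ and all $r_A(d)$ with $1\le d\le N$ lie within $N^{0.46}$ of their means. By (13), (17) and (19), this set has $r_A(d)\le g$ for all $d\ge1$, so it is $g$-thin. Since $\sqrt K\ge N^{0.495}$, (14) and (18) give
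$$|A|=K+\big(\tfrac23-\varepsilon\big)(1-\varepsilon)\sqrt{2K}+o(\sqrt K).$$
Letting $\varepsilon\to0$ proves Theorem 3. ∎

Whether the coefficient $c$ can be lowered for $g=1$ is left open. By Theorem 3, a proof would have to use a property of Sidon sets that fails when differences may repeat many times.
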